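\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\renewcommand{\up}{\mathord{\upharpoonright}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ms}{\mathscr}
\newcommand{\HFD}{\mathrm{HFD}_w}

\begin{document}

\title{S groups and S fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove in ZFC that an S space exists if and only if an S field---a hereditarily separable topological field that is not Lindel\"of---exists, and if and only if an $\HFD$ exists. The proof turns an arbitrary S space into a strong coloring of $\omega_1$, with no loss in finite powers. Consequently, strong S spaces exist exactly when $\Pr_0(\omega_1,\omega_1,\omega_1,\omega)$ holds, and productivity of the countable chain condition is enough to rule out strong S spaces and strong L spaces.
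\end{abstract}

\section{Introduction}

All spaces in this paper are regular and $T_1$. An \emph{S space} is hereditarily separable but not Lindel\"of, and an \emph{L space} is hereditarily Lindel\"of but not separable. It is natural to ask whether such spaces become harder to find when they must carry an algebraic structure.

For L spaces they do not. Moore \cite{moore06} constructed an L space in ZFC. Peng and Wu then constructed in ZFC an L group \cite{pw}, an L vector space and an L field \cite{pw2}. No such construction is possible for S spaces, since Todorcevic \cite{st83} proved it consistent that there are none. So on this side the problem takes the following form.

\begin{question}\label{q1}
Suppose that there is an S space. Must there be an S group? Must there be an S field?
\end{question}

Here an \emph{S group} (\emph{S field}) is a topological group (field) that is an S space. Hajnal and Juh\'asz \cite{hj76} constructed an S group under CH; see also Roitman \cite{ro80}. The obvious approach to Question \ref{q1} is to generate a group from the given space. This works for a \emph{strong} S space, one whose finite powers are all hereditarily separable. But under $\mathrm{MA}_{\omega_1}$ there are no strong S spaces (Kunen \cite{kunen}), while S spaces may exist (Szentmikl\'ossy \cite{sz}). Soukup \cite{soukup} obtained a model of $\mathrm{MA}_{\omega_1}$ with an S group by a separate forcing construction.

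Behind Question \ref{q1} lies a more basic one. Many of the best behaved S spaces come from \emph{$\HFD$ matrices}. These are $0$--$1$ matrices in which any uncountably many rows realize all finite patterns on a tail of the columns (see Definition \ref{def-hfd} and the surveys \cite{ro84}, \cite{juhasz}). Such a matrix is much more flexible than an arbitrary S space, and so far it has had to be constructed anew from each hypothesis. For example, $\mathfrak b=\omega_1$ has been known to give an S space since \cite{st89}, whereas Carvalho and Rodrigues \cite{cr} only recently derived an $\HFD$ matrix from it, and indeed from $\mathrm{add}(\mathcal M)=\omega_1$.

\begin{question}\label{q2}
Does the existence of an S space imply the existence of an $\HFD$ matrix?
\end{question}

We answer Question \ref{q1} and Question \ref{q2} positively, in a form that keeps track of finite powers. For $1\leq n\leq\omega$, an \emph{$n$-fold S space} is a non-Lindel\"of space $X$ such that $X^k$ is hereditarily separable for every finite $k\leq n$. So the $1$-fold S spaces are the S spaces, and the $\omega$-fold S spaces are the strong S spaces.

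\begin{thm}\label{thm1}
For each $1\leq n\leq\omega$, the following statements are equivalent.
\begin{enumerate}
\item There is an $n$-fold S space.
\item There is an $n$-universal coloring $c:[\omega_1]^2\ra\omega_1$.
\item There is a zero-dimensional $n$-fold S space in which every open set is countable or co-countable.
\item There is a topological group that is an $n$-fold S space.
\item There is a topological field that is an $n$-fold S space.
\end{enumerate}
\end{thm}

Roughly speaking, a coloring is \emph{$n$-universal} if any uncountably many disjoint $n$-tuples realize every pattern of colors against every sufficiently high finite set; see Definition \ref{def-univ}.

The case $n=1$ shows that the S space problem is equivalent to a square-bracket partition problem.

\begin{thm}\label{thm2}
The following statements are equivalent.
\begin{enumerate}
\item There is an S space.
\item There is an $\HFD$ matrix.
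\item There is $c:[\omega_1]^2\ra\omega$ with the following property. For every uncountable $A\subset\omega_1$, every uncountable family $\ms B$ of pairwise disjoint finite subsets of $\omega_1$ and every color $m$, there are $\alpha\in A$ and $b\in\ms B$ such that $\alpha<b$ and $c(\alpha,\beta)=m$ for all $\beta\in b$.
\item Statement (3) holds with $\omega_1$ colors in place of $\omega$ colors.
\end{enumerate}
\end{thm}

The case $n=\omega$ identifies the strong S and L space problem with Shelah's coloring principle $\Pr_0$, recalled in Definition \ref{def-hfd}. A \emph{strong L space} is a non-separable space whose finite powers are all hereditarily Lindel\"of.

\begin{thm}\label{thm3}
The following statements are equivalent.
\begin{enumerate}
\item There is a strong S space.
\item There is a strong L space.
\item $\Pr_0(\omega_1,\omega_1,2,\omega)$ holds.
\item $\Pr_0(\omega_1,\omega_1,\omega_1,\omega)$ holds.
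\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is classical (Zenor \cite{zenor}; see also \cite{ro84}), and so is the passage from a coloring to a space. The new implication is the one from a space to a coloring. It yields the conclusion of Kunen's theorem \cite{kunen} from a single consequence of $\mathrm{MA}_{\omega_1}$.

\begin{cor}\label{cor4}
Suppose that the product of any two ccc posets is ccc. Then there are no strong S spaces and no strong L spaces. Hence the finite powers of a space are all hereditarily separable if and only if they are all hereditarily Lindel\"of.
\end{cor}

Carvalho and Rodrigues \cite[Theorem A]{cr} proved that if there is an $\HFD$ matrix, then there is a collectionwise normal Dowker space of cardinality $\aleph_1$ whose square is not normal. So Theorem \ref{thm2} has the following immediate consequence.

\begin{cor}\label{cor5}
If there is an S space, then there is a collectionwise normal Dowker space of cardinality $\aleph_1$ whose square is not normal.
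\end{cor}

The proofs use Todorcevic's minimal walks \cite{st87}. One colors a pair $\alpha<\beta$ by stopping the walk from $\beta$ to $\alpha$ at a distinguished ordinal, which can be made to fall in any given stationary set. This idea goes back to the square-bracket operation of \cite{st87}, and was developed for finite sets by Shelah \cite{shelah} and by Rinot and Zhang \cite{rz}, among others. The use of reals to turn constant patterns into arbitrary ones can be found in \cite{shelah}. Closest to our work is \cite{cr}, where $\HFD$ matrices are obtained from a guessing principle by labelling ordinals with a stationary partition.

What is new here is the stopping rule, which is read off from the topology of the given space. Closed countable neighborhoods keep the walk from stopping too early, and open neighborhoods keep it from stopping too late.

Our field, like the L field of \cite{pw2}, is a subfield of $\mathbb C^{\omega_1}$ built from algebraically independent numbers. The argument is different, because an element of the field may involve any number of generators while the coloring controls only $n$ of them. We let these $n$ generators correct the contribution of the others, in the spirit of the recursive construction in \cite{hj76}. This method does not give real vector spaces; see Question \ref{q3}.

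Section 2 fixes notation. Section 3 obtains the coloring from an S space, and Section 4 obtains the field from the coloring. Section 5 recovers a space from a coloring and completes the proofs of the results above. Sections 3, 4 and 5 use different techniques, and the constructions in them can be read in any order.

\section{Preliminary}

We begin with notation for finite sets of ordinals.

\begin{defn}
\begin{enumerate}
\item If $a$ is a finite set of ordinals, then $a(0)<a(1)<\dots$ are its elements, and we identify $a$ with the tuple $(a(0),a(1),\dots)$.
\item We write $a<b$ if every element of $a$ is below every element of $b$. The relations $\gamma<a$, $a<\gamma$ and $\gamma\leq a$ for an ordinal $\gamma$ are read in the same way. The notation $c(\alpha,\beta)$ for a function $c$ on $[\omega_1]^2$ always assumes $\alpha<\beta$.
\item For $1\leq k<\omega$, a \emph{$k$-family} is an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$.
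\end{enumerate}
\end{defn}

Only countably many members of a $k$-family meet a given countable set. We use the $\Delta$-system lemma in the following form. Every $\omega_1$-sequence of finite subsets of $\omega_1$ has an uncountable subsequence $\langle s_\xi:\xi<\omega_1\rangle$ of sets of equal size with a common initial segment $r$, the \emph{root}, such that $s_\zeta\setminus r<s_\xi\setminus r$ whenever $\zeta<\xi$.

Throughout the paper we fix the following objects.
\begin{itemize}
\item Pairwise distinct reals $x_\alpha\in 2^\omega$ for $\alpha<\omega_1$.
\item A surjection $e_\beta:\omega\ra\beta$ for each $0<\beta<\omega_1$.
\item A $C$-sequence $\langle C_\beta:0<\beta<\omega_1\rangle$. That is, $C_{\beta+1}=\{\beta\}$, and for limit $\beta$ the set $C_\beta$ is cofinal in $\beta$ and has order type $\omega$.
\end{itemize}

\begin{defn}[\cite{st87}]
For $\alpha<\beta<\omega_1$, the \emph{walk} from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\beta_1>\dots>\beta_r=\alpha$ given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$. For $i<r$, the \emph{weight} of $\beta_i$ in this walk is $|C_{\beta_i}\cap\alpha|$. We put
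$$\Lambda(\alpha,\beta)=\bigcup_{i<r}(C_{\beta_i}\cap\alpha),$$
a finite subset of $\alpha$.
\end{defn}

The next fact is all that we need about walks.

\begin{fact}[\cite{st87}]\label{f1}
Suppose that $\Lambda(\delta,\beta)<\alpha<\delta<\beta$. Then the walk from $\beta$ to $\alpha$ passes through $\delta$, and every ordinal that precedes $\delta$ in it has weight at most $|\Lambda(\delta,\beta)|$.
\end{fact}

Indeed, if $\nu>\delta$ lies on the walk from $\beta$ to $\delta$, then $C_\nu$ misses $[\alpha,\delta)$. So $\min(C_\nu\setminus\alpha)=\min(C_\nu\setminus\delta)$ and $C_\nu\cap\alpha\subset\Lambda(\delta,\beta)$.

We also use the usual test for hereditary separability (see \cite{ro84}).

\begin{fact}\label{f2}
If a space is not hereditarily separable, then it has points $y_\xi$ and open neighborhoods $W_\xi$ of $y_\xi$, for $\xi<\omega_1$, such that $y_\zeta\notin W_\xi$ whenever $\zeta<\xi$.
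\end{fact}

Such a sequence is called \emph{left-separated}. Its points are distinct. It stays left-separated when we shrink the $W_\xi$ or pass to an uncountable subsequence.

Now we define the coloring properties.

\begin{defn}\label{def-univ}
Let $1\leq n\leq\omega$. A coloring $c:[\omega_1]^2\ra\omega_1$ is \emph{$n$-universal} if for every finite $k\leq n$, every $k$-family $\ms A$ and every $0<\lambda<\omega_1$, there is $\eta<\omega_1$ with the following property. For every finite $b\subset\omega_1\setminus\eta$ and every $h:k\times|b|\ra\lambda$, there is $a\in\ms A$ such that $a<\eta$ and
$$c(a(i),b(j))=h(i,j)\quad\text{for all } i<k,\ j<|b|.$$
We call such an $\eta$ a \emph{bound} for $\ms A$ and $\lambda$.
\end{defn}

\begin{defn}\label{def-hfd}
\begin{enumerate}
\item (See \cite{juhasz} and \cite[Definition 3.4]{cr}.) A function $M:\omega_1\times\omega_1\ra 2$ is an \emph{$\HFD$ matrix} if for every uncountable $B\subset\omega_1$ there are a countably infinite $D\subset B$ and $\eta<\omega_1$ with the following property. For every finite $b\subset\omega_1\setminus\eta$ and every $h:b\ra 2$, some $\alpha\in D$ satisfies $M(\alpha,\beta)=h(\beta)$ for all $\beta\in b$.
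\item (See \cite{shelah}.) $\Pr_0(\omega_1,\omega_1,\theta,\omega)$ asserts that there is $c:[\omega_1]^2\ra\theta$ with the following property. For every $k$, every $k$-family $\ms A$ and every $h:k\times k\ra\theta$, there are $a<b$ in $\ms A$ with $c(a(i),b(j))=h(i,j)$ for all $i,j<k$.
\end{enumerate}
\end{defn}

\section{Colorings from S spaces}

In this section we fix $1\leq n\leq\omega$ and an $n$-fold S space $X$, and construct an $n$-universal coloring.

We first pass to a convenient subspace. Take an open cover of $X$ with no countable subcover. Recursively choose points $p_\alpha$ and members $G_\alpha$ of the cover, for $\alpha<\omega_1$, with $p_\alpha\in G_\alpha\setminus\bigcup_{\xi<\alpha}G_\xi$. Identify $p_\alpha$ with $\alpha$, and let $Y$ be $\omega_1$ with the resulting subspace topology. Then $Y^k$ is hereditarily separable for every finite $k\leq n$. By regularity, each $\alpha\in Y$ has an open neighborhood $U_\alpha$ in $Y$ such that
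$$\overline{U_\alpha}\subset\alpha+1,$$
where the closure is taken in $Y$.

\begin{defn}
\begin{enumerate}
\item For $0<\beta<\omega_1$ and $m<\omega$, let
$$V^m_\beta=\bigcup_{j\leq m}\overline{U_{e_\beta(j)}}.$$
These sets are closed and countable, they increase with $m$, and their union is $\beta$.
\item For $\alpha<\beta<\omega_1$, let $N(\alpha,\beta)=\min\{m:\alpha\in V^m_\beta\}$.
\item For $\alpha<\beta<\omega_1$, let $t(\alpha,\beta)$ be the first ordinal in the walk from $\beta$ to $\alpha$ whose weight is at least $N(\alpha,\beta)$. If there is none, let $t(\alpha,\beta)=\alpha$.
\end{enumerate}
\end{defn}

The topology is used only in the next lemma. It says that $N$ can be made as large as we like while it remains bounded on a set cofinal in $\delta$.

\begin{lem}\label{lem-slow}
Let $k\leq n$ be finite and let $\ms A$ be a $k$-family. There are a club $E$ of limit ordinals and ordinals $\eta_\delta>\delta$, for $\delta\in E$, such that the following holds. For every $\delta\in E$, every finite $b\subset\omega_1\setminus\eta_\delta$ and every $m<\omega$, there is $m'<\omega$ such that for every $\gamma<\delta$, some $a\in\ms A$ satisfies $\gamma<a<\delta$ and
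$$m<N(\alpha,\beta)\leq m'\quad\text{for all }\alpha\in a,\ \beta\in b.$$
\end{lem}

\begin{proof}
View $\ms A$ as a subspace of $Y^k$. For $\gamma<\omega_1$, the subspace $\ms A_\gamma=\{a\in\ms A:\gamma<a\}$ is separable. So we can choose a countable ordinal $f(\gamma)>\gamma$ such that
$$\{a\in\ms A_\gamma:a<f(\gamma)\}\text{ is dense in }\ms A_\gamma.$$
Let $E$ be the club of non-zero limit ordinals closed under $f$, and let $\eta_\delta=f(\delta)$.

Fix $\delta$, $b$ and $m$ as in the statement. The set
$$V=\bigcup_{\beta\in b}V^m_\beta$$
is closed and countable. So $(Y\setminus V)^k$ is open, and it contains all but countably many members of $\ms A$. In particular it meets $\ms A_\delta$. By the choice of $f(\delta)$, there is $a^*\in\ms A_\delta$ with
$$a^*<\eta_\delta\quad\text{and}\quad a^*\cap V=\emptyset.$$
Since $a^*<b$, we can choose $m'$ so large that $a^*\subset\{e_\beta(j):j\leq m'\}$ for every $\beta\in b$. Then
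$$U_{a^*(i)}\subset V^{m'}_\beta\quad\text{for all } i<k,\ \beta\in b.$$

Now let $\gamma<\delta$. The set $O=\prod_{i<k}(U_{a^*(i)}\setminus V)$ is an open neighborhood of $a^*$, and $a^*\in\ms A_\gamma$. So there is $a\in O\cap\ms A_\gamma$ with $a<f(\gamma)<\delta$. For $\alpha\in a$ and $\beta\in b$ we have $\alpha\in V^{m'}_\beta\setminus V^m_\beta$. This means that $m<N(\alpha,\beta)\leq m'$.
\end{proof}

Next we show that all the walks from $b$ to $a$ can be stopped at the same prescribed ordinal.

\begin{prop}\label{prop-t}
Let $\ms A$, $E$ and $\langle\eta_\delta:\delta\in E\rangle$ be as in Lemma \ref{lem-slow}. For every $\delta\in E$ and every finite $b\subset\omega_1\setminus\eta_\delta$, there is $a\in\ms A$ such that $a<\delta$ and
$$t(\alpha,\beta)=\delta\quad\text{for all }\alpha\in a,\ \beta\in b.$$
\end{prop}

\begin{proof}
Let $\Lambda=\bigcup_{\beta\in b}\Lambda(\delta,\beta)$ and $m=|\Lambda|$. Let $m'$ be given by Lemma \ref{lem-slow} for $\delta$, $b$ and $m$. Since $\delta$ is a limit ordinal, there is $\gamma<\delta$ with
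$$\Lambda<\gamma\quad\text{and}\quad |C_\delta\cap\gamma|\geq m'.$$
Let $a\in\ms A$ be given by Lemma \ref{lem-slow} for this $\gamma$.

Fix $\alpha\in a$ and $\beta\in b$. By Fact \ref{f1}, the walk from $\beta$ to $\alpha$ passes through $\delta$, and each ordinal before $\delta$ in it has weight at most $m<N(\alpha,\beta)$. The weight of $\delta$ is
$$|C_\delta\cap\alpha|\geq m'\geq N(\alpha,\beta).$$
Hence $t(\alpha,\beta)=\delta$.
\end{proof}

It remains to let $\delta$ carry the desired pattern.

\begin{thm}\label{thm-col}
If there is an $n$-fold S space, then there is an $n$-universal coloring.
\end{thm}

\begin{proof}
Let $\Phi$ be the set of all functions $\varphi:2^s\times 2^s\ra\omega_1$ with $s<\omega$. Since $|\Phi|=\omega_1$, we can partition $\omega_1$ into stationary sets $\langle\Sigma_\varphi:\varphi\in\Phi\rangle$. For $\alpha<\beta$, define
$$c(\alpha,\beta)=\varphi(x_\alpha\up s,\,x_\beta\up s),$$
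where $t(\alpha,\beta)\in\Sigma_\varphi$ and $\varphi$ has domain $2^s\times 2^s$.

Fix a finite $k\leq n$, a $k$-family $\ms A$ and $0<\lambda<\omega_1$. After shrinking $\ms A$, there are $s_0<\omega$ and pairwise distinct $\sigma_0,\dots,\sigma_{k-1}\in 2^{s_0}$ such that $x_{a(i)}\up s_0=\sigma_i$ for all $a\in\ms A$ and $i<k$. Let $E$ and $\langle\eta_\delta:\delta\in E\rangle$ be given by Lemma \ref{lem-slow}.

Only countably many $\varphi\in\Phi$ take all their values in $\lambda$. For each of them choose $\delta_\varphi\in E\cap\Sigma_\varphi$, and let $\eta$ be the supremum of the ordinals $\eta_{\delta_\varphi}$. We check that $\eta$ is a bound for $\ms A$ and $\lambda$.

Let $b\subset\omega_1\setminus\eta$ be finite and let $h:k\times|b|\ra\lambda$. Choose $s\geq s_0$ such that the sequences $x_{b(j)}\up s$ are pairwise distinct. Define $\varphi:2^s\times2^s\ra\lambda$ by
$$\varphi(\sigma,\tau)=\begin{cases}h(i,j)&\text{if }\sigma\text{ extends }\sigma_i\text{ and }\tau=x_{b(j)}\up s,\\ 0&\text{if there are no such }i,j.\end{cases}$$
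By Proposition \ref{prop-t}, there is $a\in\ms A$ such that $a<\delta_\varphi<\eta$ and $t(a(i),b(j))=\delta_\varphi$ for all $i,j$. Then $c(a(i),b(j))=h(i,j)$ for all $i,j$.
\end{proof}

\section{Topological field}

In this section we fix $1\leq n\leq\omega$ and an $n$-universal coloring $c$, and construct a subfield of $\mathbb C^{\omega_1}$ that is an $n$-fold S space. Algebraic independence is over $\mathbb Q$ unless another field is named.

We first show that $p$ rational functions, in any number of variables, can be steered by $p$ of those variables.

\begin{defn}
Let $R=(R_0,\dots,R_{p-1})$ be a tuple of elements of $\mathbb Q(z_0,\dots,z_{k-1})$. Let $dom(R)$ be the set of points of $\mathbb C^k$ at which none of the reduced denominators of the $R_s$ vanishes. Let $O\subset\mathbb C^p$ be open and let $i\leq k$. A tuple $u\in\mathbb C^i$ is \emph{$(R,O)$-good} if it is an initial segment of some $z\in dom(R)$ with $R(z)\in O$.
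\end{defn}

Every algebraically independent $k$-tuple belongs to $dom(R)$. If $i<k$ and $u\in\mathbb C^i$ is $(R,O)$-good, then
\begin{equation}\label{eq-open}
\{w\in\mathbb C: (u,w)\text{ is $(R,O)$-good}\}\text{ is non-empty and open,}
\end{equation}
since it is the projection of a non-empty open subset of $\mathbb C^{k-i}$.

We need the following standard facts of complex algebraic geometry (see \cite[Chapters 2 and 3]{mumford}).

\begin{fact}\label{f3}
Let $g:D\ra\mathbb C^p$ be given by rational functions that are regular on a non-empty Zariski open set $D\subset\mathbb C^q$. Let $Z$ be the Zariski closure of $g[D]$. Then $Z$ is irreducible, and its dimension is the rank of the Jacobian matrix of $g$ over the field of rational functions. Moreover, $g[D]$ is dense in $Z$ in the Euclidean topology.
\end{fact}

\begin{lem}\label{lem-pivot}
For every $R\in\mathbb Q(z_0,\dots,z_{k-1})^p$ there is a set $I_R\subset k$ of size at most $p$ with the following property. Suppose that $O\subset\mathbb C^p$ is open, $i\in k\setminus I_R$, and $u_0,\dots,u_i$ are algebraically independent. If $(u_0,\dots,u_{i-1})$ is $(R,O)$-good, then so is $(u_0,\dots,u_i)$.
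\end{lem}

\begin{proof}
For $i\leq k$, let $d_i$ be the rank over $\mathbb Q(z_0,\dots,z_{k-1})$ of the matrix
$$(\partial R_s/\partial z_j)_{s<p,\ i\leq j<k}.$$
Then $p\geq d_0\geq d_1\geq\dots\geq d_k=0$. So $I_R=\{i<k:d_{i+1}<d_i\}$ has size at most $p$.

Let $u\in\mathbb C^i$ be algebraically independent. Substituting $u$ for $z_0,\dots,z_{i-1}$ sends non-zero polynomials over $\mathbb Q$ to non-zero polynomials. Hence the map $R_u(w)=R(u,w)$ is defined on the non-empty Zariski open set $\{w:(u,w)\in dom(R)\}$. For the same reason, its Jacobian matrix has rank $d_i$. By Fact \ref{f3}, the Zariski closure $Z_u$ of the range of $R_u$ is irreducible of dimension $d_i$.

Now let $u=(u_0,\dots,u_{i-1})$ and $u'=(u_0,\dots,u_i)$ be as in the statement. The range of $R_{u'}$ is contained in the range of $R_u$, so $Z_{u'}\subset Z_u$. Both sets are irreducible, and they have the same dimension because $i\notin I_R$. Thus $Z_{u'}=Z_u$. Since $u$ is good, $O$ meets $Z_u$. By Fact \ref{f3}, $O$ meets the range of $R_{u'}$. So $u'$ is good.
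\end{proof}

Now we choose the generators. Fix an uncountable closed set $P\subset\mathbb R$ of irrational numbers. Choose an algebraically independent family $\langle\theta_\alpha,\theta'_\alpha:\alpha<\omega_1\rangle$ in $P$, and let $K=\mathbb Q(\theta_\alpha:\alpha<\omega_1)$. For every countable $T\subset\mathbb C$,
\begin{equation}\label{eq-dense}
\text{the numbers transcendental over }K(T)\text{ are dense in }\mathbb C.
\end{equation}
Indeed, $K(T)$ has countable transcendence degree over $K$. So some $\theta'_\alpha$ is transcendental over $K(T)$, and then so is every element of $\theta'_\alpha+\mathbb Q+\mathbb Q\sqrt{-1}$.

A \emph{box} is a finite product of open discs in $\mathbb C$ with rational radii and with centers in $\mathbb Q+\mathbb Q\sqrt{-1}$. An \emph{instruction} is a triple $(R,O,\sigma)$ such that, for some $i<k<\omega$ and $1\leq p<\omega$, we have $R\in\mathbb Q(z_0,\dots,z_{k-1})^p$, $O\subset\mathbb C^p$ is a box and $\sigma\in\omega^i$. There are countably many instructions. Fix a one-to-one coding of them by natural numbers.

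\begin{defn}\label{def-v}
Define $v_\alpha\in\mathbb C^{\omega_1}$, for $\alpha<\omega_1$, as follows. If $\beta\leq\alpha$, let $v_\alpha(\beta)=\theta_\alpha$. For fixed $\beta$, choose the numbers $v_\alpha(\beta)$ with $\alpha<\beta$ by recursion on $\alpha$, subject to two requirements.
\begin{enumerate}[(a)]
\item $v_\alpha(\beta)$ is transcendental over $K(v_\xi(\beta):\xi<\alpha)$.
\item Suppose that $\alpha>0$, that $c(\alpha,\beta)$ codes an instruction $(R,O,\sigma)$, and that the tuple
$$u=\langle v_{e_\alpha(\sigma(j))}(\beta):j<|\sigma|\rangle$$
is $(R,O)$-good. Then $(u,v_\alpha(\beta))$ is $(R,O)$-good.
\end{enumerate}
\end{defn}

The recursion can be carried out by \eqref{eq-open} and \eqref{eq-dense}. By (a), for every $\beta<\omega_1$,
\begin{equation}\label{eq-ind}
\langle v_\alpha(\beta):\alpha<\omega_1\rangle\text{ is algebraically independent.}
\end{equation}
So for every finite $a\subset\omega_1$ and every rational function $R$ over $\mathbb Q$ in $|a|$ variables, we can evaluate
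$$R(v_a)=R(v_{a(0)},\dots,v_{a(|a|-1)})\in\mathbb C^{\omega_1}$$
coordinatewise. Let $F$ be the set of all such elements, with the product topology.

By \eqref{eq-ind}, a non-zero element of $F$ has no zero coordinate. Hence $F$ is a field under the coordinatewise operations. These operations are continuous, including inversion on $F\setminus\{0\}$. So $F$ is a Tychonoff topological field.

\begin{prop}\label{prop-nl}
$F$ is not Lindel\"of.
\end{prop}

\begin{proof}
Consider the open sets
$$G=\{y\in F:y(0)\notin P\}\quad\text{and}\quad G_\beta=\{y\in F:y(\beta)\neq y(0)\}\quad(\beta<\omega_1).$$
The generator $v_\alpha$ belongs neither to $G$ nor to any $G_\beta$ with $\beta\leq\alpha$. So no countably many of these sets cover $F$. We show that all of them together do.

The rational constants belong to $G$. Any other $y\in F$ can be written as $R(v_a)$, where $a\neq\emptyset$ and $R$ depends on its last variable. Let $\alpha=\max a$, $\beta=\alpha+1$ and $L=K(v_\xi(\beta):\xi<\alpha)$. By \eqref{eq-ind}, $y(\beta)$ is the value at $v_\alpha(\beta)$ of a non-constant rational function of one variable over $L$. So $y(\beta)\notin L$ by requirement (a). On the other hand, $y(0)\in K\subset L$. Hence $y\in G_\beta$.
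\end{proof}

\begin{prop}\label{prop-hs}
$F^p$ is hereditarily separable for every finite $p\leq n$.
\end{prop}

\begin{proof}
For $y=(y^0,\dots,y^{p-1})\in F^p$, write $y(\beta)=(y^0(\beta),\dots,y^{p-1}(\beta))\in\mathbb C^p$. Suppose that $\langle y_\xi,W_\xi:\xi<\omega_1\rangle$ is left-separated in $F^p$.

Shrink the neighborhoods and pass to a subsequence. Then there are $k,l<\omega$, a tuple $R\in\mathbb Q(z_0,\dots,z_{k-1})^p$ and boxes $O_0,\dots,O_{l-1}\subset\mathbb C^p$ such that for every $\xi$,
$$y_\xi=R(v_{a_\xi})\quad\text{and}\quad W_\xi=\{y\in F^p:y(b_\xi(j))\in O_j\text{ for all }j<l\}$$
for some $a_\xi\in[\omega_1]^k$ and $b_\xi\in[\omega_1]^l$. Passing to a further subsequence, we may assume the following.
\begin{enumerate}[$(i)$]
\item The $a_\xi$ and the $b_\xi$ form $\Delta$-systems as in Section 2, with roots of sizes $k_0$ and $l_0$ respectively. Since the $y_\xi$ are distinct, $k_0<k$. Also $a_\xi(k_0)>0$ for all $\xi$.
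\item For each $k_0\leq i<k$ there is $\sigma_i\in\omega^i$ such that $a_\xi(j)=e_{a_\xi(i)}(\sigma_i(j))$ for all $\xi$ and all $j<i$.
\end{enumerate}
Let $I=I_R\setminus k_0$, where $I_R$ is given by Lemma \ref{lem-pivot}.\medskip

\noindent\textbf{Claim.} There are $\zeta<\xi$ such that for all $i\in I$ and $l_0\leq j<l$, we have $a_\zeta(i)<b_\xi(j)$ and $c(a_\zeta(i),b_\xi(j))$ codes $(R,O_j,\sigma_i)$.

\begin{proof}[Proof of Claim]
If $I=\emptyset$, any $\zeta<\xi$ will do. Otherwise the sets $\{a_\zeta(i):i\in I\}$, for $\zeta<\omega_1$, form an $|I|$-family, and $|I|\leq p\leq n$. Let $\eta$ be a bound for this family and $\omega$. Choose $\xi$ so that the parts of $a_\xi$ and $b_\xi$ outside the roots lie above $\eta$.

Apply Definition \ref{def-univ} to the set $\{b_\xi(j):l_0\leq j<l\}$. This gives $\zeta$ such that $a_\zeta(i)<\eta$ for all $i\in I$ and the colors are as required. Since $a_\zeta(i)<\eta\leq a_\xi(i)$ for $i\in I$, it follows from $(i)$ that $\zeta<\xi$.
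\end{proof}

Fix $\zeta<\xi$ as in the Claim. We show that $y_\zeta\in W_\xi$, which is a contradiction. If $j<l_0$, then $y_\zeta(b_\xi(j))=y_\zeta(b_\zeta(j))\in O_j$.

So let $l_0\leq j<l$. Put $\beta=b_\xi(j)$, and put $u_i=v_{a_\zeta(i)}(\beta)$ for $i<k$. We prove by induction on $i$, for $k_0\leq i\leq k$, that $(u_0,\dots,u_{i-1})$ is $(R,O_j)$-good.

For $i=k_0$ this holds because $a_\zeta$ and $a_\xi$ have the same first $k_0$ elements and $y_\xi(\beta)\in O_j$. Suppose that it holds for some $i$ with $k_0\leq i<k$.\medskip

\textbf{Case 1}: $i\in I$.

Let $\alpha=a_\zeta(i)$. Then $0<\alpha<\beta$ and $c(\alpha,\beta)$ codes $(R,O_j,\sigma_i)$. By $(ii)$, the tuple $u$ in requirement (b) of Definition \ref{def-v} is $(u_0,\dots,u_{i-1})$. So $(u_0,\dots,u_i)$ is good.\medskip

\textbf{Case 2}: $i\notin I$.

Then $i\notin I_R$, and $u_0,\dots,u_i$ are algebraically independent by \eqref{eq-ind}. So $(u_0,\dots,u_i)$ is good by Lemma \ref{lem-pivot}.\medskip

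For $i=k$ we obtain $y_\zeta(\beta)=R(u_0,\dots,u_{k-1})\in O_j$, as desired.
\end{proof}

Proposition \ref{prop-nl} and Proposition \ref{prop-hs} together give the following.

\begin{thm}\label{thm-field}
If there is an $n$-universal coloring, then there is a topological field of characteristic $0$ that is an $n$-fold S space.
\end{thm}

\section{More on colorings and S spaces}

In this section we go from colorings back to spaces and prove the results stated in Section 1. The following construction is standard (see \cite{ro84}, \cite{juhasz}, \cite{st89}). We include the proofs in the form that we need.

\begin{defn}
For a coloring $c:[\omega_1]^2\ra\omega_1$ and $\beta<\omega_1$, let
$$H_\beta=\{\beta\}\cup\{\alpha<\beta:c(\alpha,\beta)=1\}.$$
Let $X_c$ be $\omega_1$ with the topology generated by the sets $H_\beta$ and their complements.
\end{defn}

The space $X_c$ is zero-dimensional. It is Hausdorff, since $H_\alpha$ separates $\alpha$ from every larger ordinal. It is not Lindel\"of, since each $H_\beta$ is countable. The basic neighborhoods of a point $\gamma$ are the sets
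$$B(\gamma,s)=\{\alpha:\text{for all }\beta\in s,\ \alpha\in H_\beta\Leftrightarrow\gamma\in H_\beta\},$$
where $s\subset\omega_1$ is finite.

For $1\leq n\leq\omega$, consider the following property of $c$.\medskip

$(*)_n$ For every $l$, every $l$-family $\ms S$, every non-empty $I\subset l$ with $|I|\leq n$ and every $h:I\times l\ra2$, there are $a<b$ in $\ms S$ such that $c(a(i),b(j))=h(i,j)$ for all $i\in I$ and $j<l$.

\begin{lem}\label{lem-star}
\begin{enumerate}
\item Every $n$-universal coloring satisfies $(*)_n$.
\item If $M$ is an $\HFD$ matrix, then $c(\alpha,\beta)=M(\alpha,\beta)$ satisfies $(*)_1$.
\item Every witness to $\Pr_0(\omega_1,\omega_1,2,\omega)$ satisfies $(*)_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\ms S$, $I$ and $h$.

For (1), let $\eta$ be a bound for the family $\{\{a(i):i\in I\}:a\in\ms S\}$ and $2$. Choose $b\in\ms S$ above $\eta$ and above the countably many members of $\ms S$ that meet $\eta$. Then apply Definition \ref{def-univ} to $b$ and $h$.

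For (2), write $I=\{i\}$, and take $D$ and $\eta$ as in Definition \ref{def-hfd} for the set $\{a(i):a\in\ms S\}$. Choose $b\in\ms S$ above $\eta$ and above all members of $\ms S$ that meet $D$. Then apply Definition \ref{def-hfd} to $b$ and $h$.

For (3), extend $h$ to $l\times l$.
\end{proof}

\begin{prop}\label{prop-space}
\begin{enumerate}
\item If $c$ satisfies $(*)_n$, then $X_c$ is an $n$-fold S space.
\item If $c$ is $1$-universal, then every open subset of $X_c$ is countable or co-countable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $k\leq n$ be finite, and suppose that $\langle y_\xi,W_\xi:\xi<\omega_1\rangle$ is left-separated in $X_c^k$. We may assume that $W_\xi=\prod_{q<k}B(y_\xi(q),s_\xi)$, where $s_\xi$ is finite and contains all coordinates of $y_\xi$.

Passing to a subsequence, assume that the $s_\xi$ form a $\Delta$-system with root $r$. Assume also that the increasing bijection from $s_\zeta$ to $s_\xi$ always sends $y_\zeta$ to $y_\xi$ and preserves the relation $\alpha\in H_\beta$. Let $a_\xi=s_\xi\setminus r$ and $l=|a_\xi|$. Let $I$ be the set of $i<l$ such that $a_\xi(i)$ is a coordinate of $y_\xi$. Then $|I|\leq k$, and $I\neq\emptyset$ because the $y_\xi$ are distinct.

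Let $h(i,j)=1$ if $a_\xi(i)\in H_{a_\xi(j)}$, and $h(i,j)=0$ otherwise. Neither $I$ nor $h$ depends on $\xi$. By $(*)_n$, there are $\zeta<\xi$ such that for all $i\in I$ and $j<l$,
\begin{equation}\label{eq-match}
a_\zeta(i)\in H_{a_\xi(j)}\Leftrightarrow a_\xi(i)\in H_{a_\xi(j)}.
\end{equation}

Fix $q<k$ and $\beta\in s_\xi$. We check that $H_\beta$ does not separate $y_\zeta(q)$ from $y_\xi(q)$. If $y_\xi(q)\in r$, the two points are equal. If $y_\xi(q)\notin r$ and $\beta\in r$, both points are above $\beta$, so neither belongs to $H_\beta$. The remaining case is \eqref{eq-match}. Hence $y_\zeta\in W_\xi$, a contradiction.\medskip

(2) Suppose that $G$ is open and that both $G$ and its complement are uncountable. For $\gamma\in G$, choose a finite set $s_\gamma$ containing $\gamma$ such that $B(\gamma,s_\gamma)\subset G$. Uncountably many $s_\gamma$ form a $\Delta$-system, say with root $r$.

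Let $\eta$ be a bound for the $1$-family $\{\{\alpha\}:r<\alpha,\ \alpha\notin G\}$ and $2$. Choose $s_\gamma$ in the $\Delta$-system with $r<\gamma$ and $\eta\leq s_\gamma\setminus r$. There is $\alpha\notin G$ such that $r<\alpha<\eta$ and, for every $\beta\in s_\gamma\setminus r$,
$$c(\alpha,\beta)=1\Leftrightarrow\gamma\in H_\beta.$$
For $\beta\in r$, neither $\alpha$ nor $\gamma$ belongs to $H_\beta$. So $\alpha\in B(\gamma,s_\gamma)\subset G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
$(1)\Rightarrow(2)$ is Theorem \ref{thm-col}. $(2)\Rightarrow(3)$ follows from Lemma \ref{lem-star} and Proposition \ref{prop-space}. $(2)\Rightarrow(5)$ is Theorem \ref{thm-field}. For $(5)\Rightarrow(4)$, take the additive group of the field. Each of (3) and (4) trivially implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
$(1)\Rightarrow(4)$. By Theorem \ref{thm-col}, there is a $1$-universal coloring. Given $A$, $\ms B$ and $m<\omega_1$, take a bound $\eta$ for $\{\{\alpha\}:\alpha\in A\}$ and $m+1$. Apply Definition \ref{def-univ} to a non-empty $b\in\ms B$ above $\eta$ and the constant pattern $m$.\medskip

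$(4)\Rightarrow(3)$. Replace every infinite color by $0$.\medskip

$(3)\Rightarrow(2)$. Let $c$ be as in (3). Let $\langle\varphi_m:m<\omega\rangle$ list all functions from $2^s$ to $2$ with $s<\omega$, and say that $\varphi_m$ has domain $2^{s_m}$. Define
$$M(\alpha,\beta)=\varphi_m(x_\beta\up s_m)\quad\text{if }\alpha<\beta\text{ and }c(\alpha,\beta)=m,$$
and let $M(\alpha,\beta)=0$ if $\beta\leq\alpha$. Fix an uncountable $B\subset\omega_1$.\medskip

\noindent\textbf{Claim.} For each $m<\omega$ there is $\eta_m<\omega_1$ such that for every non-empty finite $b\subset\omega_1\setminus\eta_m$, some $\alpha\in B\cap\eta_m$ satisfies $c(\alpha,\beta)=m$ for all $\beta\in b$.

\begin{proof}[Proof of Claim]
Suppose not. By recursion on $\xi<\omega_1$, choose $\alpha_\xi\in B$ above all $b_\zeta$ with $\zeta<\xi$, and then choose $b_\xi>\alpha_\xi$ witnessing that $\alpha_\xi+1$ does not work as $\eta_m$. If $\alpha_\zeta<b_\xi$, then $\zeta\leq\xi$ and so $\alpha_\zeta\in B\cap(\alpha_\xi+1)$. Hence $c$ is not constantly $m$ on $\{\alpha_\zeta\}\times b_\xi$. Thus $\{\alpha_\xi:\xi<\omega_1\}$, $\{b_\xi:\xi<\omega_1\}$ and $m$ contradict (3).
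\end{proof}

Choose $\eta<\omega_1$ above all $\eta_m$ so that $D=B\cap\eta$ is infinite. Let $b\subset\omega_1\setminus\eta$ be non-empty and finite, and let $h:b\ra2$. Since the $x_\beta$ are distinct, there is $m$ with $\varphi_m(x_\beta\up s_m)=h(\beta)$ for all $\beta\in b$. The Claim gives $\alpha\in D$ with $M(\alpha,\beta)=h(\beta)$ for all $\beta\in b$. So $M$ is an $\HFD$ matrix.\medskip

$(2)\Rightarrow(1)$ follows from Lemma \ref{lem-star} and Proposition \ref{prop-space}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
As noted in Section 1, the equivalence of (1) and (2) is known \cite{zenor}, \cite{ro84}.

For $(1)\Rightarrow(4)$, let $c$ be an $\omega$-universal coloring given by Theorem \ref{thm-col}. Given a $k$-family $\ms A$ and $h:k\times k\ra\omega_1$, choose $\lambda<\omega_1$ above the range of $h$, and a bound $\eta$ for $\ms A$ and $\lambda$. Apply Definition \ref{def-univ} to any $b\in\ms A$ above $\eta$.

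For $(4)\Rightarrow(3)$, replace every non-zero color by $1$. Finally, $(3)\Rightarrow(1)$ follows from Lemma \ref{lem-star} and Proposition \ref{prop-space}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Suppose that there is a strong S space or a strong L space. By Theorem \ref{thm3}, some $c$ witnesses $\Pr_0(\omega_1,\omega_1,2,\omega)$. Following Galvin \cite{galvin}, for $e<2$ let $\mathbb P_e$ consist of the finite sets $s\subset\omega_1$ all of whose pairs have color $e$, ordered by reverse inclusion.

Any uncountable subset of $\mathbb P_e$ contains an uncountable $\Delta$-system of sets of equal size, say with root $r$. Apply $\Pr_0$ with the constant pattern $e$ to the sets $s\setminus r$. This gives two members of the $\Delta$-system whose union is in $\mathbb P_e$. So $\mathbb P_e$ is ccc. But $\{(\{\alpha\},\{\alpha\}):\alpha<\omega_1\}$ is an antichain in $\mathbb P_0\times\mathbb P_1$, contrary to the hypothesis.

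For the last assertion, suppose that all finite powers of $X$ are hereditarily separable. A non-Lindel\"of subspace of a finite power of $X$ would then be a strong S space. Likewise, if all finite powers of $X$ are hereditarily Lindel\"of, then a non-separable subspace of one of them would be a strong L space.
\end{proof}

\textbf{Remark.} By Theorem \ref{thm1}, every model of $\mathrm{MA}_{\omega_1}$ with an S space, such as the one in \cite{sz}, contains an S field. By \cite{kunen}, no such model contains a strong S space. So the S field of Section 4 is hereditarily separable even when some of its finite powers are not.\medskip

One counterpart of the results of \cite{pw2} is left open. The construction in Section 4 needs countably many instructions to describe all algebraic expressions in the generators. This fails for linear combinations with arbitrary real coefficients.

\begin{question}\label{q3}
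If there is an S space, must there be a topological vector space over $\mathbb R$ that is an S space?
\end{question}

\end{document}
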